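\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Db}{\overline{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{abstract}
We prove that the Gaussian Brunn--Minkowski inequality with the sharp exponent $\frac1n$, known for origin-symmetric convex sets, holds for all origin-symmetric Borel sets whose measures differ by a factor of at most $2^n$. The number $2$ cannot be increased. For origin-symmetric star bodies of arbitrary measures, we show that the best exponent of the form $\frac cn$ is given by $c=0.7153\ldots$.

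Both results come from a convexity property of the Gaussian relative entropy that holds for all centered random vectors, with no log-concavity assumption, and whose exact range of validity we determine. The coupling behind it is built from two F\"ollmer processes, driven by Brownian motions whose correlation grows from $0$ to $1$. As applications we obtain Pr\'ekopa--Leindler and Borell--Brascamp--Lieb inequalities for arbitrary even functions in Gauss space.
\end{abstract}

\title{The Gardner--Zvavitch inequality without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Brunn--Minkowski inequalities in Gauss space}
Let $\gamma$ be the standard Gaussian measure on $\R^n$. We are interested in the sets $A_0,A_1\subseteq\R^n$ and the exponents $a>0$ for which
\begin{equation}\label{eq:BM}
\gamma\big((1-t)A_0+tA_1\big)^a\ \ge\ (1-t)\gamma(A_0)^a+t\gamma(A_1)^a,\qquad 0<t<1 .
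\end{equation}
The limiting case $a\to0$ holds for all Borel sets by the Pr\'ekopa--Leindler inequality. No positive exponent works in this generality, and small centered balls show that one can never go beyond the Euclidean exponent $\frac1n$.

Gardner and Zvavitch \cite{GZ} asked whether \eqref{eq:BM} holds with $a=\frac1n$ for convex sets containing the origin. Nayar and Tkocz \cite{NT} found a counterexample. Kolesnikov and Livshyts \cite{KL} then obtained $a=\frac1{2n}$ for this class, and Yang \cite{Yang} computed its best exponent, which is $\frac{1+o(1)}{2n}$. For \emph{origin-symmetric} convex sets, Eskenazis and Moschidis \cite{EM} reached $a=\frac1n$.

Their theorem has since been extended in several directions. It holds for rotation-invariant log-concave measures \cite{CR}. By \cite{LMNZ}, the recent proof of the log-Brunn--Minkowski conjecture \cite{OAI} gives it for all even log-concave measures. Han and Zhu \cite{HZ} replaced symmetry by the equality of the \emph{Gaussian barycenters} $\gamma(A_i)^{-1}\int_{A_i}x\dd\gamma$. Milman, Nakamura and Tsuji \cite{MNT} allowed the three sets to be measured by different Gaussians, and Ammari \cite{Am} treated any number of summands, requiring only that their Minkowski combination be convex.

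Convexity enters all of these results. Without it much less is known. The exponent $\frac1n$ is available for sets that are monotone with respect to a coordinate system \cite{LMNZ,RY}. Aishwarya and Rotem \cite{AR} introduced an approach through the convexity of entropy, and used it to prove \eqref{eq:BM} for star bodies, with the exponent $\frac1{2n}$.

Our first result shows that, for sets of comparable size, the sharp exponent needs neither convexity nor star-shapedness. Call two vectors $b_0,b_1\in\R^n$ \emph{compatible} if $b_0=b_1$ or $\langle b_0,b_1\rangle\le0$.

\begin{thm}\label{thm:borel}
Let $A_0,A_1\subseteq\R^n$ be Borel sets of positive measure with compatible Gaussian barycenters. (This is the case, for instance, if one of them is origin-symmetric.) If
\[
2^{-n}\le\frac{\gamma(A_1)}{\gamma(A_0)}\le2^n,
\]
then for all $0<t<1$,
\begin{equation}\label{eq:GZ}
\gamma\big((1-t)A_0+tA_1\big)^{\frac1n}\ \ge\ (1-t)\gamma(A_0)^{\frac1n}+t\gamma(A_1)^{\frac1n}.
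\end{equation}
For a given $t$, it is enough to assume that
\begin{equation}\label{eq:range}
\frac t{1+t}\ \le\ \Big(\frac{\gamma(A_1)}{\gamma(A_0)}\Big)^{\frac1n}\le\ \frac{2-t}{1-t}.
\end{equation}
\end{thm}

The interval in \eqref{eq:range} is optimal for every $n$ and $t$. Even if both sets are required to be origin-symmetric, no larger interval works in all dimensions (Example \ref{ex:range}). For symmetric convex bodies the restriction on the measures disappears, since concavity is a local property. Theorem \ref{thm:borel} therefore contains the theorem of Eskenazis and Moschidis (Remark \ref{rem:convex}).

\subsection{The best exponent for symmetric star bodies}
As in \cite{AR}, a \emph{star body} is a Borel set $K$ such that $\lambda K\subseteq K$ for all $\lambda\in[0,1]$. Symmetry improves the exponent for convex sets from $\frac1{2n}$ to $\frac1n$, so one may expect the same for star bodies. The truth lies strictly in between. Let $y_*=3.5128\ldots$ be the solution of $y=1+2\log y$ in $(1,\infty)$, and put
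\[
c_*=1-\frac1{y_*}=0.7153\ldots .
\]

\begin{thm}\label{thm:star}
Let $K_0,K_1\subseteq\R^n$ be star bodies of positive measure with compatible Gaussian barycenters. Then for all $0<t<1$,
\[
\gamma\big((1-t)K_0+tK_1\big)^{\frac{c_*}n}\ \ge\ (1-t)\gamma(K_0)^{\frac{c_*}n}+t\gamma(K_1)^{\frac{c_*}n}.
\]
If $c>c_*$, then in all sufficiently high dimensions the exponent $\frac cn$ fails for some pair of origin-symmetric star bodies.
\end{thm}

\subsection{The entropy inequalities}
Following \cite{AR}, we deduce statements about sets from statements about the relative entropy $D(\cdot\Vert\gamma)$. It was asked there whether an odd Poincar\'e inequality holds along optimal transport between even strongly log-concave measures, which would make $e^{-D(\cdot\Vert\gamma)/n}$ concave along such interpolations. Aishwarya and Li \cite{AL} obtained the concavity inequality using a different coupling, and Han and Zhu \cite{HZ} answered the question itself. Ammari, Nakamura and Tsuji \cite{ANT} have versions under a weaker form of uniform log-concavity. We remove log-concavity altogether.

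\begin{thm}\label{thm:entropy}
Let $X_0,X_1$ be random vectors in $\R^n$ with finite relative entropies and compatible means, such that
$|D(X_0\Vert\gamma)-D(X_1\Vert\gamma)|\le n\log2$. Then for every $0<t<1$ they admit a coupling for which
\[
e^{-\frac1nD((1-t)X_0+tX_1\Vert\gamma)}\ \ge\ (1-t)e^{-\frac1nD(X_0\Vert\gamma)}+te^{-\frac1nD(X_1\Vert\gamma)}.
\]
\end{thm}

The optimal transport coupling does not have this property, even on the line (Remark \ref{rem:OT}).

All of the above follows from one dimension-free statement. Write $\gamma_\Sigma$ for the centered Gaussian measure with covariance $\Sigma$, and
$\Sigma_0\#_\lambda\Sigma_1=\Sigma_0^{1/2}(\Sigma_0^{-1/2}\Sigma_1\Sigma_0^{-1/2})^\lambda\Sigma_0^{1/2}$
for the geometric mean of two positive definite matrices.

\begin{thm}\label{thm:main}
Let $0<\lambda<1$, let $\Sigma_0,\Sigma_1$ be positive definite, and put $\Sigma=\Sigma_0\#_\lambda\Sigma_1$. The following are equivalent:
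\begin{enumerate}
\item[(a)] $(1-\lambda)\Sigma_0\le\Sigma$ and $\lambda\Sigma_1\le\Sigma$.
\item[(b)] Any two centered random vectors $X_0,X_1$ admit a coupling for which
\[
D\big((1-\lambda)X_0+\lambda X_1\Vert\gamma_\Sigma\big)\le(1-\lambda)D(X_0\Vert\gamma_{\Sigma_0})+\lambda D(X_1\Vert\gamma_{\Sigma_1}).
\]
\item[(c)] For all origin-symmetric Borel sets $A_0,A_1$,
\[
\gamma_\Sigma\big((1-\lambda)A_0+\lambda A_1\big)\ge\gamma_{\Sigma_0}(A_0)^{1-\lambda}\gamma_{\Sigma_1}(A_1)^\lambda .
\]
\end{enumerate}
\end{thm}

Condition (a) holds for every $\lambda$ as soon as $e^{-1}\Sigma_0\le\Sigma_1\le e\Sigma_0$. For \emph{convex} sets, the inequality in (c) is true without condition (a). This is the theorem of Milman, Nakamura and Tsuji \cite{MNT}, who also observed that it implies both \eqref{eq:GZ} and the strong (B)-theorem of \cite{CFM}. Their proof rests on a Gaussian saturation principle for log-concave functions. Theorem \ref{thm:main} says exactly when their inequality survives the loss of convexity.

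\subsection{Functional inequalities}
The known functional forms of \eqref{eq:GZ}, such as those of \cite{AL,MMRR}, assume a concavity property of the functions or convexity of their level sets. The entropy inequalities above give versions for arbitrary even functions.

\begin{thm}\label{thm:func}
Let $f_0,f_1,h:\R^n\to[0,\infty)$ be Borel functions, with $f_0$ and $f_1$ even.
\begin{enumerate}
\item Suppose that condition \textup{(a)} of Theorem \ref{thm:main} holds, and that $h((1-\lambda)x+\lambda y)\ge f_0(x)^{1-\lambda}f_1(y)^\lambda$ for all $x,y$. Then
\[
\int h\dd\gamma_\Sigma\ge\Big(\int f_0\dd\gamma_{\Sigma_0}\Big)^{1-\lambda}\Big(\int f_1\dd\gamma_{\Sigma_1}\Big)^\lambda .
\]
\item Let $p>0$, $q=\frac p{1+np}$ and $0<t<1$. Suppose that
\[
h((1-t)x+ty)^p\ge(1-t)f_0(x)^p+tf_1(y)^p\quad\text{whenever }f_0(x)f_1(y)>0 .
\]
If the integrals $F_i=\int f_i\dd\gamma$ are positive and finite, and $\frac12\le(F_1/F_0)^q\le2$, then
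\[
\Big(\int h\dd\gamma\Big)^q\ge(1-t)F_0^q+tF_1^q .
\]
\end{enumerate}
\end{thm}

The exponent $q$ is the same as in the Borell--Brascamp--Lieb inequality for Lebesgue measure. All our results are specific to Gaussian measures, and we do not determine the best constants for two symmetric sets in a fixed dimension.

Section \ref{sec:overview} recalls the F\"ollmer drift and explains the method. In Section \ref{sec:main} we construct the coupling and prove Theorem \ref{thm:main}. Section \ref{sec:dim} contains the proofs of Theorems \ref{thm:borel}, \ref{thm:star} and \ref{thm:entropy}, together with the examples showing sharpness. Theorem \ref{thm:func} is proved in Section \ref{sec:func}.

\subsection*{Some notation and conventions:}
\begin{itemize}
\item $B(x,r)$ is the closed Euclidean ball, and $C_b^\infty$ is the space of smooth functions that are bounded together with each of their derivatives.
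\item The letters $w_0,w_1$ always denote positive numbers with $w_0+w_1=1$. Given $t\in(0,1)$, we write $t_0=1-t$ and $t_1=t$. The index $i$ runs over $\{0,1\}$.
\item $D(X\Vert\nu)$ is the relative entropy of the law of $X$, and $\Db(X\Vert\nu)=D(X-\E X\Vert\nu)$.
\item Minkowski combinations of Borel sets are Lebesgue measurable, and we use this without further comment.
\end{itemize}

\section{Entropy, the F\"ollmer drift, and an overview of our method}\label{sec:overview}

For probability measures $\mu,\nu$, the relative entropy $D(\mu\Vert\nu)$ equals $\int\log\frac{\mathrm d\mu}{\mathrm d\nu}\dd\mu$ if $\mu\ll\nu$, and $+\infty$ otherwise. We use the following standard facts. The Gibbs variational principle states that
\begin{equation}\label{eq:gibbs}
\int\log f\dd\mu\le D(\mu\Vert\nu)+\log\int f\dd\nu\qquad(f\ge0),
\end{equation}
and that $D(\mu\Vert\nu)$ is the least constant for which this holds for all $f\in C_b^\infty$ with $\inf f>0$. In particular, $D$ is jointly lower semicontinuous under weak convergence, and
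\begin{equation}\label{eq:sets}
D(X\Vert\nu)\ge-\log\nu(A)\quad\text{if }X\in A\text{ almost surely},
\end{equation}
with equality when $X$ has the law $\nu(\,\cdot\mid A)$.

If $D(X\Vert\gamma_\Sigma)$ is finite, then $\E|X|^2$ is bounded in terms of this number and of $\Sigma$. If $\varphi$ is the Lebesgue density of $X$, we then have
\begin{equation}\label{eq:split}
D(X\Vert\gamma_\Sigma)=\int\varphi\log\varphi+\tfrac12\E\langle\Sigma^{-1}X,X\rangle+\tfrac12\log\det(2\pi\Sigma).
\end{equation}
Thus $D(X\Vert\gamma_\Sigma)$ is continuous in $\Sigma$, and
\begin{align}
D(X\Vert\gamma_\Sigma)&=\Db(X\Vert\gamma_\Sigma)+\tfrac12\langle\Sigma^{-1}\E X,\E X\rangle,\label{eq:mean}\\
D(X\Vert\gamma_{SI})&\le D(X\Vert\gamma_{TI})+\tfrac n2\log\tfrac ST\qquad(S\ge T>0).\label{eq:widen}
\end{align}

We will represent random vectors as Gaussian martingales plus a drift, allowing each coordinate to use up its variance at its own pace.

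\begin{definition}
A \emph{schedule} is a family $(\Sigma(s))_{s\in[0,1]}$ of diagonal matrices whose diagonal entries are absolutely continuous, non-increasing, positive on $[0,1)$, and zero at $s=1$. Its \emph{rate} is $C=-\Sigma'$. A \emph{driver} for the schedule is a continuous $\R^n$-valued martingale $G$, on some filtered probability space, with $G(0)=0$ and $\mathrm d[G^j,G^k]=C_{jk}\dd s$.
\end{definition}

Fix a schedule and a driver. For a continuous square-integrable martingale $v$ in $\R^n$ with deterministic initial value, set
\begin{equation}\label{eq:YE}
Y(v)=G(1)+\Sigma(0)v(0)+\int_0^1\Sigma\dd v,\qquad
\En(v)=\frac12\,\E\sum_{j=1}^n\int_0^1\Sigma_{jj}\dd[v^j].
\end{equation}
The next lemma is the entropy representation of F\"ollmer \cite{Fo} and Lehec \cite{Le}, in a martingale form similar to the one used by Eldan and Mikulincer \cite{EMi}. Since we need general schedules and filtrations, we include the proof.

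\begin{lem}\label{lem:follmer}
\begin{enumerate}
\item[]
\item For every $v$ as above, $\Db(Y(v)\Vert\gamma_{\Sigma(0)})\le\En(v)$.
\item Let $\mu=f\gamma_{\Sigma(0)}$ be a probability measure with $f\in C_b^\infty$ and $\inf f>0$. There is a martingale $u$, with $u(0)$ deterministic and $\mathrm du=H\dd G$ for a bounded adapted matrix process $H$, such that $Y(u)$ has law $\mu$ and $\Db(Y(u)\Vert\gamma_{\Sigma(0)})=\En(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
Integration by parts, using $\Sigma(1)=0$, gives
\[
Y(v)=G(1)+\int_0^1Cv\dd s,\qquad
\frac12\E\int_0^1\langle Cv,v\rangle\dd s=\frac12\langle\Sigma(0)v(0),v(0)\rangle+\En(v).
\]
Also $\E Y(v)=\Sigma(0)v(0)$. By \eqref{eq:mean}, the inequality in (1) is therefore the same as
\begin{equation}\label{eq:energy}
D\Big(G(1)+\int_0^1Cv\dd s\,\Big\Vert\,\gamma_{\Sigma(0)}\Big)\le\frac12\E\int_0^1\langle Cv,v\rangle\dd s .
\end{equation}
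We prove \eqref{eq:energy} for every continuous adapted $v$ for which its right-hand side is finite.

Take $f\in C_b^\infty$ with $\inf f>0$, and let $\Psi(s,x)=\log\int f(x+z)\dd\gamma_{\Sigma(s)}(z)$. This is a smooth function of $x$ and of the entries of $\Sigma(s)$, with bounded derivatives, and
\begin{equation}\label{eq:HJ}
\partial_s\Psi=-\tfrac12\tr(C\nabla^2\Psi)-\tfrac12\langle C\nabla\Psi,\nabla\Psi\rangle .
\end{equation}
Apply It\^o's formula to $\Psi(s,Y_s)$, where $Y_s=G(s)+\int_0^sCv$. We obtain
\[
\E\log f(Y_1)-\log\int f\dd\gamma_{\Sigma(0)}
=\E\int_0^1\big\langle C\nabla\Psi,\,v-\tfrac12\nabla\Psi\big\rangle\dd s
\le\frac12\E\int_0^1\langle Cv,v\rangle\dd s,
\]
with equality if $v(s)=\nabla\Psi(s,Y_s)$. The supremum over $f$ gives \eqref{eq:energy}.

For (2), take $f$ to be the density of $\mu$. The equation $\mathrm dY_s=\mathrm dG+C\nabla\Psi(s,Y_s)\dd s$, $Y_0=0$, has a strong solution, because $\nabla\Psi$ is bounded and Lipschitz in $x$ and $C$ is integrable. Put $u(s)=\nabla\Psi(s,Y_s)$. It\^o's formula and the gradient of \eqref{eq:HJ} show that $\mathrm du=\nabla^2\Psi(s,Y_s)\dd G$. If $\mu'$ is the law of $Y_1=Y(u)$, then \eqref{eq:energy} and the equality case above yield
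\[
D(\mu'\Vert\gamma_{\Sigma(0)})\le\frac12\E\int_0^1\langle Cu,u\rangle\dd s=\int\log f\dd\mu' .
\]
This says that $D(\mu'\Vert\mu)\le0$. Hence $\mu'=\mu$, and the displayed inequality is an equality.
\end{proof}

We can now describe the method. Represent $X_0$ and $X_1$ by part (2) of the lemma, with drivers $G_0$ and $G_1$, and try to apply part (1) to $w_0X_0+w_1X_1$ with the driver $w_0G_0+w_1G_1$. Two things are needed. The combined driver must follow the geometric mean of the two schedules, which forces $G_0$ and $G_1$ to be sufficiently correlated. The energy $\En$ must be subadditive, which limits their correlation. If both drivers are built from the same Brownian motion, the second requirement fails unless $\Sigma_0=\Sigma_1$.

The point of this paper is that the two requirements can be met simultaneously, by a suitable pair of schedules and Brownian motions that have correlation $s$ at time $s$. Other non-synchronous couplings have been used for Gaussian inequalities before: constant correlation in \cite{BH}, time reversal in \cite{CFaM}, and state-dependent correlation in \cite{CO}.

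\section{Convexity of the Gaussian relative entropy along geometric means}\label{sec:main}

In this section $w_0=1-\lambda$ and $w_1=\lambda$. We first construct the schedules in dimension one.

\begin{lem}\label{lem:clocks}
Let $a_0\ne a_1$ be positive numbers with $w_ia_i<a_0^{w_0}a_1^{w_1}$ for $i=0,1$. There are one-dimensional schedules $T_0,T_1$ with $T_i(0)=a_i$ and rates $c_i=-T_i'$, such that $T=T_0^{w_0}T_1^{w_1}$ is a schedule and
\begin{equation}\label{eq:rate}
-T'=w_0^2c_0+w_1^2c_1+2s\,w_0w_1\sqrt{c_0c_1}\qquad\text{for almost every }s .
\end{equation}
Moreover, the functions $\theta_i=w_iT_i/T$ satisfy
\begin{equation}\label{eq:theta}
\theta_0,\theta_1<1\quad\text{and}\quad s^2\theta_0\theta_1\le(1-\theta_0)(1-\theta_1)\qquad\text{for }0\le s<1 .
\end{equation}
\end{lem}

\begin{proof}
In terms of $r=\log(T_0/T_1)$ we have $\theta_0=w_0e^{w_1r}$ and $\theta_1=w_1e^{-w_0r}$. The set $J=\{r:\theta_0<1,\ \theta_1<1\}$ is an open interval containing $0$. On $J$ define
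\[
\Delta=w_1(1-\theta_1)-w_0(1-\theta_0),\qquad
\varrho=\sqrt{\frac{(1-\theta_0)(1-\theta_1)}{\theta_0\theta_1}} .
\]
The function $\Delta$ is strictly increasing, $\Delta(0)=0$ and $\varrho(0)=1$. A differentiation gives
\begin{equation}\label{eq:rho}
\frac{\mathrm d}{\mathrm dr}\log\varrho^2=-\frac{w_1}{1-\theta_0}+\frac{w_0}{1-\theta_1}=-\frac{\Delta}{(1-\theta_0)(1-\theta_1)} .
\end{equation}

Using an auxiliary time $\tau\in[0,\infty)$, consider the system
\[
\dot T_0=-w_1(1-\theta_1)T_0,\qquad\dot T_1=-w_0(1-\theta_0)T_1,\qquad T_i|_{\tau=0}=a_i .
\]
It implies $\dot r=-\Delta(r)$. The initial value of $r$ lies in $J\setminus\{0\}$, so $r$ moves monotonically toward $0$ and converges to $0$ without reaching it. Therefore the solution exists for all $\tau$, and $r$ stays in $J$. Both $T_i$ decrease to $0$, because $\dot T_i/T_i\to-w_0w_1$. By \eqref{eq:rho}, $\varrho$ has positive derivative in $\tau$, and it increases from some $s_*\in(0,1)$ to $1$.

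Since $w_iT_i=\theta_iT$, we have
\begin{gather*}
w_0^2|\dot T_0|=w_0w_1T\,\theta_0(1-\theta_1),\qquad w_1^2|\dot T_1|=w_0w_1T\,\theta_1(1-\theta_0),\\
\varrho\,w_0w_1\sqrt{\dot T_0\dot T_1}=w_0w_1T\,(1-\theta_0)(1-\theta_1).
\end{gather*}
Adding up,
\begin{equation}\label{eq:ratetau}
w_0^2|\dot T_0|+w_1^2|\dot T_1|+2\varrho\,w_0w_1\sqrt{\dot T_0\dot T_1}=w_0w_1T\,(2-\theta_0-\theta_1)=-\dot T .
\end{equation}

Now use $s=\varrho$ as the time variable on $[s_*,1)$. Set $T_i=a_i$ on $[0,s_*]$ and $T_i(1)=0$. The functions $T_0,T_1,T$ are continuous, monotone, and $C^1$ away from $s_*$ and $1$, so they are schedules. Identity \eqref{eq:ratetau} is invariant under changes of time, which gives \eqref{eq:rate} for $s>s_*$. For $s<s_*$ both sides of \eqref{eq:rate} vanish. Finally, \eqref{eq:theta} holds because $r\in J$ and $\varrho=\max(s,s_*)\ge s$.
\end{proof}

The correlation in \eqref{eq:rate} does not depend on $a_0$ and $a_1$. This allows us to treat all coordinates at once.

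\begin{prop}\label{prop:regular}
Let $\Sigma_0,\Sigma_1$ be diagonal, and suppose that for every $j$ the numbers $a_i=(\Sigma_i)_{jj}$ satisfy the assumptions of Lemma \ref{lem:clocks}. Let $\Sigma=\Sigma_0^{w_0}\Sigma_1^{w_1}$, and let $\mu_i=f_i\gamma_{\Sigma_i}$ be probability measures with $f_i\in C_b^\infty$ and $\inf f_i>0$. Then there is a coupling $(X_0,X_1)$ of $\mu_0$ and $\mu_1$ such that
\begin{equation}\label{eq:bar}
\Db(w_0X_0+w_1X_1\Vert\gamma_\Sigma)\le w_0\Db(X_0\Vert\gamma_{\Sigma_0})+w_1\Db(X_1\Vert\gamma_{\Sigma_1}).
\end{equation}
\end{prop}

\begin{proof}
Applying Lemma \ref{lem:clocks} in each coordinate, we get schedules $\Sigma_0(s)$, $\Sigma_1(s)$ and $\Sigma(s)=\Sigma_0(s)^{w_0}\Sigma_1(s)^{w_1}$ that start at $\Sigma_0$, $\Sigma_1$ and $\Sigma$. Let $C_i$ be the rate of $\Sigma_i(s)$, and put $\Theta_i(s)=w_i\Sigma_i(s)\Sigma(s)^{-1}$ for $s<1$.

Let $W_0,W'$ be independent standard Brownian motions in $\R^n$, and define $W_1$ by $W_1(0)=0$ and
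\[
\mathrm dW_1=s\dd W_0+\sqrt{1-s^2}\dd W' .
\]
Then $W_0$ and $W_1$ are Brownian motions in the filtration of $(W_0,W')$, and $\mathrm d[W_0^j,W_1^k]=s\,\delta_{jk}\dd s$. The martingale $G_i=\int C_i^{1/2}\dd W_i$ is a driver for $\Sigma_i(s)$. By \eqref{eq:rate}, $G=w_0G_0+w_1G_1$ is a driver for $\Sigma(s)$. We write $Y_i,\En_i$ and $Y,\En$ for the corresponding maps \eqref{eq:YE}.

Let $u_i$ be the martingale that Lemma \ref{lem:follmer}(2) associates with $\mu_i$ and $G_i$, and put $X_i=Y_i(u_i)$. Define a square-integrable martingale $v$ by
\[
v(0)=\Theta_0(0)u_0(0)+\Theta_1(0)u_1(0),\qquad\mathrm dv=\Theta_0\dd u_0+\Theta_1\dd u_1 .
\]
Since $\Sigma(s)\Theta_i(s)=w_i\Sigma_i(s)$, we have $Y(v)=w_0X_0+w_1X_1$. In view of Lemma \ref{lem:follmer}, it remains to show that
\begin{equation}\label{eq:sub}
\En(v)\le w_0\En_0(u_0)+w_1\En_1(u_1).
\end{equation}

Fix a coordinate $j$ and let $\theta_i=(\Theta_i)_{jj}$. We may write $\mathrm du_i^j=\langle h_i,\mathrm dW_i\rangle$ for adapted vector processes $h_0,h_1$. By \eqref{eq:theta},
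\[
2s\,\theta_0\theta_1\langle h_0,h_1\rangle\le2\sqrt{\theta_0(1-\theta_0)\,\theta_1(1-\theta_1)}\,|h_0||h_1|
\le\theta_0(1-\theta_0)|h_0|^2+\theta_1(1-\theta_1)|h_1|^2 .
\]
Consequently,
\[
\mathrm d[v^j]=\big(\theta_0^2|h_0|^2+\theta_1^2|h_1|^2+2s\,\theta_0\theta_1\langle h_0,h_1\rangle\big)\dd s
\le\theta_0\dd[u_0^j]+\theta_1\dd[u_1^j].
\]
Multiply by $\Sigma(s)_{jj}$ and recall that $\theta_i\Sigma(s)_{jj}=w_i\Sigma_i(s)_{jj}$. Integrating and summing over $j$ gives \eqref{eq:sub}.
\end{proof}

The regularity assumptions are removed by a routine approximation.

\begin{lem}\label{lem:approx}
Suppose $D(\mu\Vert\gamma_\Sigma)<\infty$. There are probability measures $\mu_k=f_k\gamma_\Sigma$, with $f_k\in C_b^\infty$ and $\inf f_k>0$, which converge weakly to $\mu$, and whose means and relative entropies converge to those of $\mu$.
\end{lem}

\begin{proof}
Let $f$ be the density of $\mu$ with respect to $\gamma_\Sigma$, and let $g_k$ be the probability density proportional to $\min(f,k)$. By dominated convergence, $g_k\to f$ in $L^1(\gamma_\Sigma)$ and $D(g_k\gamma_\Sigma\Vert\gamma_\Sigma)\to D(\mu\Vert\gamma_\Sigma)$. Put $f_k=(1-\frac1k)P_{1/k}g_k+\frac1k$, where $(P_\tau)$ is the Ornstein--Uhlenbeck semigroup of $\gamma_\Sigma$. Then $f_k$ has the required regularity, and $f_k\to f$ in $L^1(\gamma_\Sigma)$. Jensen's inequality gives $D(\mu_k\Vert\gamma_\Sigma)\le D(g_k\gamma_\Sigma\Vert\gamma_\Sigma)$, so the entropies converge by lower semicontinuity. The second moments are then bounded, and hence the means converge.
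\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a)$\Rightarrow$(b). We may assume that the entropies on the right-hand side are finite. All the statements are invariant under invertible linear maps, because $(M\Sigma_0M^{\mathsf T})\#_\lambda(M\Sigma_1M^{\mathsf T})=M(\Sigma_0\#_\lambda\Sigma_1)M^{\mathsf T}$. We may thus take $\Sigma_0$ and $\Sigma_1$ to be diagonal. Condition (a) then says that each $r_j=\log((\Sigma_0)_{jj}/(\Sigma_1)_{jj})$ lies in the closure of the interval $J$ from the proof of Lemma \ref{lem:clocks}.

Suppose first that every $r_j$ lies in $J\setminus\{0\}$. Approximate the two laws by Lemma \ref{lem:approx}, and apply Proposition \ref{prop:regular} to the approximations. The resulting couplings are tight, and any weak limit is a coupling of the given laws. By \eqref{eq:mean}, the right-hand side of \eqref{eq:bar} converges. Since the means converge, the left-hand side is lower semicontinuous along the sequence. So the limit satisfies \eqref{eq:bar}, which is (b) for centered vectors.

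In general, approximate $\Sigma_1$ by diagonal matrices for which every $r_j$ lies in $J\setminus\{0\}$, and again take a weak limit of the couplings. The right-hand side of (b) converges by \eqref{eq:split}, and the left-hand side is jointly lower semicontinuous.

(b)$\Rightarrow$(c). We may assume that both sets have positive measure. Take $X_i$ with law $\gamma_{\Sigma_i}(\,\cdot\mid A_i)$ and use \eqref{eq:sets}.

(c)$\Rightarrow$(a). Let $A_0=B(x,1)\cup B(-x,1)$ and $A_1=B(0,1)$, so that $w_0A_0+w_1A_1=B(w_0x,1)\cup B(-w_0x,1)$. As $|x|\to\infty$, the logarithm of the inequality in (c) reads
\[
-\tfrac12w_0^2\langle\Sigma^{-1}x,x\rangle\ge-\tfrac12w_0\langle\Sigma_0^{-1}x,x\rangle+O(|x|).
\]
Hence $w_0\Sigma^{-1}\le\Sigma_0^{-1}$, that is, $w_0\Sigma_0\le\Sigma$. The other inequality follows by exchanging the two sets.
\end{proof}

\section{Dimensional Brunn--Minkowski inequalities}\label{sec:dim}

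We return to the standard Gaussian measure. As in \cite{LMNZ,MNT}, the dimension appears when the weights on the entropies are allowed to differ from the coefficients of the Minkowski combination. For $\alpha_0,\alpha_1>0$ write
\[
\kappa(w,\alpha)=w_0\log\frac{w_0}{\alpha_0}+w_1\log\frac{w_1}{\alpha_1}.
\]
We will repeatedly use the following identity. If $\rho_0,\rho_1>0$ and $w_i=t_i\rho_i/(t_0\rho_0+t_1\rho_1)$, then
\begin{equation}\label{eq:legendre}
\log(t_0\rho_0+t_1\rho_1)=w_0\log\rho_0+w_1\log\rho_1-\kappa(w,t).
\end{equation}

\begin{prop}\label{prop:weights}
Let $\alpha_0,\alpha_1>0$ satisfy $\alpha_0+\alpha_1\le1$ and $\alpha_i^2\le w_i$ for $i=0,1$. Any two random vectors $X_0,X_1$ with finite relative entropies admit a coupling for which $Z=\alpha_0X_0+\alpha_1X_1$ satisfies
\begin{equation}\label{eq:weights}
\Db(Z\Vert\gamma)\le w_0\Db(X_0\Vert\gamma)+w_1\Db(X_1\Vert\gamma)+n\kappa(w,\alpha).
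\end{equation}
If the means of $X_0$ and $X_1$ are compatible, the same inequality holds with $D$ in place of $\Db$.
\end{prop}

\begin{proof}
For \eqref{eq:weights} we may assume that $X_0$ and $X_1$ are centered. Put $X_i'=\frac{\alpha_i}{w_i}X_i$ and $T_i=(\alpha_i/w_i)^2$. Then $Z=w_0X_0'+w_1X_1'$ and $D(X_i'\Vert\gamma_{T_iI})=D(X_i\Vert\gamma)$.

By assumption $T_i\le1/w_i$, and the AM--GM inequality gives $T_0^{w_0}T_1^{w_1}\le(\alpha_0+\alpha_1)^2\le1$. On the other hand $w_0^{-w_0}w_1^{-w_1}>1$. By continuity there are $S_i\in[T_i,1/w_i]$ with $S_0^{w_0}S_1^{w_1}=1$. The matrices $\Sigma_i=S_iI$ satisfy condition (a) of Theorem \ref{thm:main}, with $\lambda=w_1$ and $\Sigma=I$. That theorem and \eqref{eq:widen} provide a coupling with
\[
D(Z\Vert\gamma)\le\sum_iw_iD(X_i'\Vert\gamma_{S_iI})\le\sum_iw_iD(X_i\Vert\gamma)+\frac n2\sum_iw_i\log\frac{S_i}{T_i}.
\]
The last term equals $-\frac n2\sum_iw_i\log T_i=n\kappa(w,\alpha)$, which proves \eqref{eq:weights}.

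By \eqref{eq:mean}, the second assertion follows once the means $b_i=\E X_i$ satisfy
\[
|\alpha_0b_0+\alpha_1b_1|^2\le w_0|b_0|^2+w_1|b_1|^2 .
\]
If $b_0=b_1$, this is true because $\alpha_0+\alpha_1\le1$. If $\langle b_0,b_1\rangle\le0$, it is true because $\alpha_i^2\le w_i$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:entropy} and \ref{thm:borel}]
Let $\rho_i=e^{-D(X_i\Vert\gamma)/n}$, and choose $\alpha_i=t_i$ and $w_i=t_i\rho_i/(t_0\rho_0+t_1\rho_1)$. The conditions $t_0^2\le w_0$ and $t_1^2\le w_1$ are equivalent to
\[
\frac{\rho_1}{\rho_0}\le\frac{2-t}{1-t}\qquad\text{and}\qquad\frac{\rho_1}{\rho_0}\ge\frac t{1+t},
\]
respectively. They hold for every $t$ if $\frac12\le\rho_1/\rho_0\le2$. Under these conditions, Proposition \ref{prop:weights} and \eqref{eq:legendre} give a coupling with
\[
-\tfrac1nD(t_0X_0+t_1X_1\Vert\gamma)\ge w_0\log\rho_0+w_1\log\rho_1-\kappa(w,t)=\log(t_0\rho_0+t_1\rho_1).
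\]
This proves Theorem \ref{thm:entropy}. For Theorem \ref{thm:borel}, take $X_i$ with law $\gamma(\,\cdot\mid A_i)$. Then $\E X_i$ is the Gaussian barycenter of $A_i$ and $\rho_i=\gamma(A_i)^{1/n}$, and we conclude by \eqref{eq:sets}.
\end{proof}

\begin{exmpl}\label{ex:range}
Fix $t$ and $q>\frac{2-t}{1-t}$, and let
\[
\phi_q(u)=\big((1-t)e^u+tq\big)e^{-(1-t)^2u}.
\]
The assumption on $q$ means that $\phi_q'(0)<0$. Choose $u>0$ with $\phi_q(u)<1-t+tq$, and a point $x$ with $|x|^2=2nu$. Let $A_0=B(x,\varepsilon)$ and $A_1=B(0,\delta)$, where $\delta$ is determined by $\gamma(A_1)=q^n\gamma(A_0)$. As $\varepsilon\to0$ we have $\delta/\varepsilon\to qe^{-u}$. Since $(1-t)A_0+tA_1=B((1-t)x,(1-t)\varepsilon+t\delta)$,
\[
\Big(\frac{\gamma((1-t)A_0+tA_1)}{\gamma(A_0)}\Big)^{\frac1n}\longrightarrow\phi_q(u)<1-t+tq .
\]
So \eqref{eq:GZ} fails for small $\varepsilon$, in every dimension.

If $A_0$ is replaced by the symmetric set $B(x,\varepsilon)\cup B(-x,\varepsilon)$, the limit becomes $\phi_{2^{1/n}q}(u)$. This is still less than $1-t+tq$ when $n$ is large. The lower bound in \eqref{eq:range} is treated by exchanging the sets, and letting $t\to0$ shows that the number $2$ in Theorem \ref{thm:borel} is optimal.
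\end{exmpl}

\begin{rem}\label{rem:convex}
Let $K_0,K_1$ be origin-symmetric convex bodies and $K_t=(1-t)K_0+tK_1$. The function $t\mapsto\gamma(K_t)^{1/n}$ is positive and continuous, and Minkowski averages of the $K_t$ belong to the same family. By Theorem \ref{thm:borel} this function is concave on all short intervals, and hence on $[0,1]$. This recovers the result of \cite{EM}. In the same way, Theorem \ref{thm:main} with $A_0=A_1$ and diagonal covariances recovers the strong (B)-theorem of \cite{CFM}.
\end{rem}

\begin{rem}
Working with $\Db$ instead of $D$ removes the assumption on the barycenters $b_0,b_1$. Let $A_0,A_1$ be any Borel sets of positive measure for which the numbers $\rho_i=e^{|b_i|^2/2n}\gamma(A_i)^{1/n}$ differ by a factor of at most $2$. The proof above then gives
\[
e^{|t_0b_0+t_1b_1|^2/2n}\,\gamma(t_0A_0+t_1A_1)^{\frac1n}\ge t_0\rho_0+t_1\rho_1 .
\]
This is the inequality proved in \cite{HZ} for convex sets, and in \cite{Am} when the Minkowski combination is convex.
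\end{rem}

\begin{rem}\label{rem:OT}
Let $n=1$, and let $\mu_m$ be the uniform probability measure on $[-m-\varepsilon,-m]\cup[m,m+\varepsilon]$, where $m>1$. The displacement interpolation between $\mu_{m_0}$ and $\mu_{m_1}$ is $\mu_{(1-t)m_0+tm_1}$. By \eqref{eq:split}, $e^{-D(\mu_m\Vert\gamma)}$ is a constant multiple of $e^{-(m+\varepsilon/2)^2/2}$, which is strictly convex in $m$. So the conclusion of Theorem \ref{thm:entropy} fails for the optimal coupling, however close $m_0\neq m_1$ are.
\end{rem}

For star bodies we are free to decrease the coefficients of the Minkowski combination until Proposition \ref{prop:weights} applies. The following lemma bounds the cost of doing so.

\begin{lem}\label{lem:cstar}
For all $x,\tau\in(0,1)$,
\[
(y_*-1)\,x\log\frac\tau{\sqrt x}\ \le\ x\log\frac x\tau+(1-x)\log\frac{1-x}{1-\tau}.
\]
\end{lem}

\begin{proof}
Write $L=\log y_*$, so that $y_*-1=2L$, and let $S=1+2Lx$. In the difference of the right-hand and left-hand sides, the part that depends on $\tau$ is $-y_*x\log\tau-(1-x)\log(1-\tau)$. It is minimal at $\tau=y_*x/S$, and there the difference equals
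\[
g(x)=S\log S-y_*Lx-Lx\log x .
\]
We have $g(0^+)=g(1)=0$ and $g'(1)=L(2L+1-y_*)=0$, while
\[
g''(x)=\frac{L(2Lx-1)}{xS}.
\]
Thus $g$ is convex on $[\frac1{2L},1]$, and therefore non-negative there. On $[0,\frac1{2L}]$ it is concave, with non-negative values at both endpoints.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}]
Let $\rho_i=\gamma(K_i)^{1/n}$ and $M=(t_0\rho_0^{c_*}+t_1\rho_1^{c_*})^{1/c_*}$, and choose $w_i=t_i(\rho_i/M)^{c_*}$. By \eqref{eq:legendre},
\[
w_0\log\rho_0+w_1\log\rho_1=\log M+\frac{\kappa(w,t)}{c_*}.
\]
Put $\alpha_i=\min(t_i,\sqrt{w_i})$. As $K_i$ is a star body, $\alpha_iK_i\subseteq t_iK_i$. We apply Proposition \ref{prop:weights} to the laws $\gamma(\,\cdot\mid K_i)$, and use \eqref{eq:sets} together with $\frac1{c_*}-1=\frac1{y_*-1}$. This gives
\begin{align*}
\tfrac1n\log\gamma(t_0K_0+t_1K_1)&\ge w_0\log\rho_0+w_1\log\rho_1-\kappa(w,\alpha)\\
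&=\log M+\frac{\kappa(w,t)}{y_*-1}-\sum_iw_i\log\frac{t_i}{\alpha_i}.
\end{align*}
We have $\kappa(w,t)\ge0$. If $\alpha_i<t_i$ then $w_i<t_i$, so at most one term of the last sum is non-zero. By Lemma \ref{lem:cstar} with $x=w_i$ and $\tau=t_i$, that term is at most $\kappa(w,t)/(y_*-1)$. The inequality of the theorem follows.

For the second assertion, write points of $\R^n$ as $(\xi,z)\in\R\times\R^{n-1}$. Consider the double cone and the flat cylinder
\[
K_0=\{|z|\le\varepsilon|\xi|\},\qquad K_1=\{|\xi|\le1,\ |z|\le\varepsilon y_*\sqrt n\}.
\]
Both are origin-symmetric star bodies, and
\[
(1-t)K_0+tK_1\subseteq\{|z|\le\varepsilon(|\xi|+1+ty_*\sqrt n)\}.
\]
Let $N$ be a standard normal variable. Suppose that the exponent $\frac cn$ is valid for these sets for all $\varepsilon>0$. Dividing by $(\varepsilon\sqrt n)^{c(n-1)/n}$ and letting $\varepsilon\to0$, we get by dominated convergence
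\[
\Big(\E\Big[\Big(\frac{|N|+1}{\sqrt n}+ty_*\Big)^{n-1}\Big]\Big)^{\frac cn}
\ge(1-t)\Big(\E\Big[\Big(\frac{|N|}{\sqrt n}\Big)^{n-1}\Big]\Big)^{\frac cn}
+t\big(\mathbb P(|N|\le1)\,y_*^{\,n-1}\big)^{\frac cn}.
\]
By Stirling's formula, the right-hand side tends to $(1-t)e^{-c/2}+ty_*^c$ as $n\to\infty$. The bounds $x\le e^{x-1}$ and $\E e^{a|N|}\le2e^{a^2/2}$ show that the upper limit of the left-hand side is at most $e^{c(ty_*-1/2)}$.

Note that $y_*\sqrt e=e^{y_*/2}$. If the exponent $\frac cn$ is valid in infinitely many dimensions, we therefore have
\[
e^{cty_*}\ge1-t+te^{cy_*/2}\qquad\text{for all }0<t<1 .
\]
Letting $t\to0$ gives $1+cy_*\ge e^{cy_*/2}$. In other words, the number $y=1+cy_*>1$ satisfies $y\le1+2\log y$. This forces $y\le y_*$, which means $c\le c_*$.
\end{proof}

\section{Applications to functional inequalities}\label{sec:func}

The passage from entropies to integrals is the usual duality argument.

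\begin{lem}\label{lem:dual}
Let $\nu_0,\nu_1,\nu$ be centered Gaussian measures, let $\alpha_0,\alpha_1>0$, and let $k\in\R$. Suppose that any two random vectors with even laws admit a coupling for which
\[
D(\alpha_0X_0+\alpha_1X_1\Vert\nu)\le w_0D(X_0\Vert\nu_0)+w_1D(X_1\Vert\nu_1)+k .
\]
If $f_0,f_1,h\ge0$ are Borel functions, $f_0$ and $f_1$ are even, and $h(\alpha_0x+\alpha_1y)\ge f_0(x)^{w_0}f_1(y)^{w_1}$ for all $x,y$, then
\[
\int h\dd\nu\ge e^{-k}\Big(\int f_0\dd\nu_0\Big)^{w_0}\Big(\int f_1\dd\nu_1\Big)^{w_1}.
\]
\end{lem}

\begin{proof}
By monotone convergence we may assume that $f_0$ and $f_1$ are bounded, and we may also assume that their integrals are positive. Let $X_i$ have law proportional to $f_i\nu_i$. Then $\log f_i(X_i)$ is integrable, and
\[
\log\int f_i\dd\nu_i=\E\log f_i(X_i)-D(X_i\Vert\nu_i).
\]
Couple $X_0$ and $X_1$ as in the hypothesis, and put $Z=\alpha_0X_0+\alpha_1X_1$. By \eqref{eq:gibbs},
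\[
\log\int h\dd\nu\ge\E\log h(Z)-D(Z\Vert\nu)\ge\sum_iw_i\big(\E\log f_i(X_i)-D(X_i\Vert\nu_i)\big)-k .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:func}]
Part (1) follows from Theorem \ref{thm:main} and Lemma \ref{lem:dual}, with $\alpha_i=w_i$ and $k=0$.

For part (2), choose $w_i=t_iF_i^q/(t_0F_0^q+t_1F_1^q)$ and write $\kappa=\kappa(w,t)$. As in the proof of Theorem \ref{thm:entropy}, the assumption on $F_1/F_0$ ensures that $t_i^2\le w_i$. By Proposition \ref{prop:weights}, the hypothesis of Lemma \ref{lem:dual} thus holds for $\nu_0=\nu_1=\nu=\gamma$, with $\alpha_i=t_i$ and $k=n\kappa$. The AM--GM inequality gives $t_0a^p+t_1b^p\ge e^{-\kappa}a^{pw_0}b^{pw_1}$ for $a,b>0$, so the lemma applies to the function $e^{\kappa/p}h$. Since $n+\frac1p=\frac1q$, we obtain
\[
\Big(\int h\dd\gamma\Big)^q\ge e^{-\kappa}F_0^{qw_0}F_1^{qw_1}=t_0F_0^q+t_1F_1^q,
\]
where the equality is \eqref{eq:legendre}.
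\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} G. Aishwarya and D. Li, \emph{Entropic and functional forms of the dimensional Brunn--Minkowski inequality in Gauss space}, arXiv:2504.03114.

\bibitem{AR} G. Aishwarya and L. Rotem, \emph{New Brunn--Minkowski and functional inequalities via convexity of entropy}, arXiv:2311.05446.

\bibitem{Am} B. Ammari, \emph{Sharp Gaussian Brunn--Minkowski inequalities}, arXiv:2611.22749.

\bibitem{ANT} B. Ammari, S. Nakamura, and H. Tsuji, \emph{A Brascamp--Lieb inequality for the Gaussian relative entropy power}, arXiv:2612.35500.

\bibitem{BH} F. Barthe and N. Huet, \emph{On Gaussian Brunn--Minkowski inequalities}, Studia Math. \textbf{191} (2009), 283--304.

\bibitem{CO} \emph{Convex-order minorants and Gaussian correlation inequalities}, preprint, arXiv:2612.29273.

\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi, and B. Maurey, \emph{The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems}, J. Funct. Anal. \textbf{214} (2004), 410--427.

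\bibitem{CR} D. Cordero-Erausquin and L. Rotem, \emph{Improved log-concavity for rotationally invariant measures of symmetric convex sets}, Ann. Probab. \textbf{51} (2023), 987--1003.

\bibitem{CFaM} T. A. Courtade, M. Fathi, and D. Mikulincer, \emph{Stochastic proof of the sharp symmetrized Talagrand inequality}, arXiv:2407.09465.

\bibitem{EMi} R. Eldan and D. Mikulincer, \emph{Stability of the Shannon--Stam inequality via the F\"ollmer process}, Probab. Theory Related Fields \textbf{177} (2020), 891--922.

\bibitem{EM} A. Eskenazis and G. Moschidis, \emph{The dimensional Brunn--Minkowski inequality in Gauss space}, J. Funct. Anal. \textbf{280} (2021), 108914.

\bibitem{Fo} H. F\"ollmer, \emph{An entropy approach to the time reversal of diffusion processes}, Stochastic Differential Systems, Lect. Notes Control Inf. Sci. \textbf{69}, Springer, 1985, 156--163.

\bibitem{GZ} R. J. Gardner and A. Zvavitch, \emph{Gaussian Brunn--Minkowski inequalities}, Trans. Amer. Math. Soc. \textbf{362} (2010), 5333--5353.

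\bibitem{HZ} B.-X. Han and Z.-N. Zhu, preprint (2026) on Poincar\'e inequalities along Wasserstein geodesics, as described in the introductions of \cite{Am,MNT}. See also their paper \emph{The coupled Bochner method in optimal transport}, arXiv:2611.40681.

\bibitem{KL} A. V. Kolesnikov and G. V. Livshyts, \emph{On the Gardner--Zvavitch conjecture: symmetry in inequalities of Brunn--Minkowski type}, Adv. Math. \textbf{384} (2021), 107689.

\bibitem{Le} J. Lehec, \emph{Representation formula for the entropy and functional inequalities}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{49} (2013), 885--899.

\bibitem{LMNZ} G. Livshyts, A. Marsiglietti, P. Nayar, and A. Zvavitch, \emph{On the Brunn--Minkowski inequality for general measures with applications to new isoperimetric-type inequalities}, Trans. Amer. Math. Soc. \textbf{369} (2017), 8725--8742.

\bibitem{MMRR} A. Malliaris, J. Melbourne, C. Roberto, and M. Roysdon, \emph{Functional liftings of restricted geometric inequalities}, arXiv:2508.15247.

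\bibitem{MNT} E. Milman, S. Nakamura, and H. Tsuji, \emph{Gaussian inequalities with different covariance matrices -- the heterovariant Gaussian Brunn--Minkowski inequality}, arXiv:2610.13596.

\bibitem{NT} P. Nayar and T. Tkocz, \emph{A note on a Brunn--Minkowski inequality for the Gaussian measure}, Proc. Amer. Math. Soc. \textbf{141} (2013), 4027--4030.

\bibitem{OAI} OpenAI, \emph{The logarithmic Brunn--Minkowski conjecture}, preprint (2026), \url{github.com/openai/math}.

\bibitem{RY} M. Ritor\'e and J. Yepes Nicol\'as, \emph{Brunn--Minkowski inequalities in product metric measure spaces}, Adv. Math. \textbf{325} (2018), 824--863.

\bibitem{Yang} K.-W. Yang, \emph{The Brunn--Minkowski inequality for the Gaussian measure}, arXiv:2608.05390.

\end{thebibliography}

\end{document}
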